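# Optimal rates for strong homogeneous approximations to inhomogeneous Markov jump processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a time-inhomogeneous Markov jump process can be approximated, pathwise on a bounded interval, by a function of a time-homogeneous one. Suppose that the intensities have Hölder smoothness $s>0$, and that those which are not identically zero stay away from zero. With $n$ states, or with jump rates at most $n$, the optimal worst-case probability that the two paths differ has order $(n\log n)^{-s/2}$, and the optimal mean Skorokhod distance has order $(n\log n)^{-(s+1)/2}$. If the intensities may have zeros, the optimal orders under the rate constraint lose the logarithm and saturate at $s=3$. For merely locally integrable intensities, we construct finite-state approximations that eventually coincide with the target on every bounded interval. We also find the exact threshold in the strong approximation theorem of Bladt and Peralta, and the optimal rate of approximation by phase-type distributions of a given order.

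---

Time-homogeneous Markov jump processes (MJPs) come with explicit matrix formulae that are mostly lost once the intensities depend on time. One way to recover them is to enlarge the state-space with a random clock and let the intensities depend on that clock. The enlarged process is homogeneous, and its projection approximates the original one. The accuracy is paid for with fast transitions and additional states, and it is natural to ask how much accuracy a given budget can buy.

Bladt and Peralta [5] developed a pathwise version of this idea. They inspect an MJP $\mathcal J$ with bounded intensities on a Poisson grid of intensity $n$, and transfer the observations to an independent grid. Their main result [5, Theorem 3] states that the resulting process $\mathcal J^{(n)}$ satisfies
$$\mathbb P\big(d_{J_1}(\mathcal J^{(n)},\mathcal J)\ge C(\log n)n^{-1/2+\varepsilon/2}\big)=o(n^{-q}).\tag{1}$$
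The associated generator is infinite and random. Under a Lipschitz condition, they also obtain deterministic generators and estimates for their transition probabilities. Bladt, Minca and Peralta [4] extend the method to semi-Markov processes. For the related problem of approximating a density, Nguyen [12] obtains the rate $n^{-s/2}$, $0<s\le1$, with Erlang mixtures. We know of no earlier lower bounds that cover all homogeneous approximations.

Our aim is to find the best rates that any homogeneous scheme can achieve. For jump rates at most $n$, we prove that the worst-case errors on a fixed interval have the following exact orders.

| Intensities | Probability that the paths differ | Mean Skorokhod distance |
|---|---|---|
| bounded | $1$ | $n^{-1/2}$ |
| smoothness $0<s\le 3$ | $n^{-s/2}$ | $n^{-(s+1)/2}$ |
| smoothness $s\ge3$ | $n^{-3/2}$ | $n^{-2}$ |
| positive, smoothness $s>0$ | $(n\log n)^{-s/2}$ | $(n\log n)^{-(s+1)/2}$ |

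All of these are attained by deterministic generators with at most $n$ states. The last row is also optimal among all generators with $n$ states, however large their entries. In the high-probability formulation (1), we show that a rate $r_n$ is attainable for all bounded intensities precisely when $r_n\sqrt{n/\log n}\to\infty$.

The construction thins a Poisson clock at each uniformization epoch, and bases the next transition only on the points removed. Successive readings of the clock are then independent, so only their bias matters. This is in the spirit of the Bernoulli factories of Keane and O'Brien [10]. The relation between smoothness and approximation with positive coefficients goes back to Lorentz [11], and was developed for Bernoulli factories by Holtz, Nazarov and Peres [7]. Reducing bias by estimating an approximant without bias is a familiar statistical device [9], and a similar logarithmic gain occurs for binomial mixtures [17].

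The lower bound in terms of the number of states is the most delicate part, because chains with cycles can oscillate much faster than Erlang clocks of the same size. We show that they cannot do so at many frequencies at once. The estimate is related to the eigenvalue bound of Dmitriev and Dynkin [6], and its proof is inspired by the martingale argument of Aldous and Shepp [3]. We conclude with a dimension count adapted from Rónyai, Babai and Ganapathy [14].

Section 1 fixes the framework and states the main theorem. Section 2 contains the construction and its convergence, and Section 3 proves optimality. Section 4 treats phase-type distributions, and Section 5 discusses what remains open.

## 1. Preliminaries

Let $\mathcal E=\{1,\dots,p\}$, $p\ge2$, include the cemetery state if there is one, and put $\mathcal A=\{(i,j):i\ne j\}$. The target $\mathcal J=\{J(t)\}_{t\ge0}$ is an MJP on $\mathcal E$ with locally integrable intensities $\Lambda_a(t)\ge0$, $a\in\mathcal A$.

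When $\sum_a\Lambda_a\le\lambda$, we use uniformization [15] in the following form. Let $0=\chi_0<\chi_1<\cdots$ be the epochs of a Poisson process $\mathcal N$ of intensity $\lambda$. Given $\mathcal N$, draw independent marks $a_k\in\mathcal A\cup\{0\}$ with
$$\mathbb P(a_k=a\mid\mathcal N)=\Lambda_a(\chi_k)/\lambda,\qquad a\in\mathcal A.\tag{2}$$
At time $\chi_k$, a mark $(i,j)$ moves the process to $j$ if it is in $i$. In all other cases nothing happens.

A *homogeneous approximation* is a process $\mathcal Y=\{\Pi(X(t))\}_{t\ge0}$, where $X$ is a time-homogeneous MJP on a countable set and $\Pi$ maps that set to $\mathcal E$. We write $\mathcal Y\in\mathcal R_n$ if all exit rates of $X$ are at most $n$, and $\mathcal Y\in\mathcal S_n$ if $X$ has at most $n$ states. Any random sequence placed on an independent Poisson grid of intensity $n$ belongs to $\mathcal R_n$, as one sees by taking its history for the hidden state. In particular, $\mathcal R_n$ contains the approximations of [5].

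Fix $T>0$ and put $U=T+1$. For paths $y,z$, let
$$d_T(y,z)=1\wedge\inf\Big\{\sup_{t\geq 0}|\Delta(t)-t|:\ y\circ\Delta=z\text{ on }[0,T]\Big\},$$
where $\Delta$ ranges over the homeomorphisms of $\mathbb R_+$. The distance in (1) depends on a sequence $c_k\uparrow\infty$ and is given by
$$d_{J_1}(y,z)=\inf_\Delta\Big\{\sup_{t\geq 0}|\Delta(t)-t|\ \vee\ \sum_{k\ge1}2^{-k}\mathbf 1\{y\circ\Delta\not\equiv z\text{ on }[0,c_k]\}\Big\}.$$
Thus $d_{J_1}\le d_{c_k}\vee2^{-k}$, and $d_{c_k}\le d_{J_1}$ whenever $d_{J_1}<2^{-k}$. We measure the error by
$$\mathsf{TV}(\mathcal Y,\mathcal J)=\inf\mathbb P\big(Y(t)\ne J(t)\text{ for some }t\le T\big),\qquad \mathsf{SK}(\mathcal Y,\mathcal J)=\inf\mathbb E\,d_T(\mathcal Y,\mathcal J),$$
with both infima taken over couplings.

Let $\sigma$ and $\tau$ be the entrance times of $\mathcal Y$ and $\mathcal J$ into a given set. Then $|\sigma\wedge T-\tau\wedge T|\le d_T$ whenever $d_T<1$. Hence, for every Lipschitz function $\phi$,
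$$|\mathbb E\phi(\tau\wedge T)-\mathbb E\phi(\sigma\wedge T)|\le\min\{2\|\phi\|_\infty\mathsf{TV},\ U\|\phi'\|_\infty\mathsf{SK}\}.\tag{3}$$

For $s>0$, put $r=\lceil s\rceil-1$. Let $\|f\|_s$ be the maximum of $\|f\|_\infty,\dots,\|f^{(r)}\|_\infty$ and the $(s-r)$-Hölder constant of $f^{(r)}$. Put $\|f\|_0=\|f\|_\infty$. Fix $B>1$. The class $\mathcal C^s$ consists of the targets with $\|\Lambda_a\|_s\le B$ for all $a$. In its subclass $\mathcal C^s_+$, each $\Lambda_a$ is either identically zero or at least $1/B$. The boundedness and Lipschitz conditions of [5] correspond to $\mathcal C^0$ and $\mathcal C^1$.

The letters $c,C$ denote positive constants that may depend on $s,B,T,p$ and may change from line to line. We write $\mathrm{Poi}_x(\ell)=e^{-x}x^\ell/\ell!$.

**Theorem 1.** *The following hold as $n\to\infty$.*

*(a) Let $s>0$, and let $\mathcal H_n$ be any of $\mathcal R_n$, $\mathcal S_n$ and $\mathcal R_n\cap\mathcal S_n$. Then*
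$$\sup_{\mathcal J\in\mathcal C^s_+}\inf_{\mathcal Y\in\mathcal H_n}\mathsf{TV}\asymp(n\log n)^{-s/2},\qquad \sup_{\mathcal J\in\mathcal C^s_+}\inf_{\mathcal Y\in\mathcal H_n}\mathsf{SK}\asymp(n\log n)^{-(s+1)/2}.$$

*(b) Let $s\ge0$ and $\bar s=\min(s,3)$, and let $\mathcal H_n$ be $\mathcal R_n$ or $\mathcal R_n\cap\mathcal S_n$. Then*
$$\sup_{\mathcal J\in\mathcal C^s}\inf_{\mathcal Y\in\mathcal H_n}\mathsf{TV}\asymp n^{-\bar s/2},\qquad \sup_{\mathcal J\in\mathcal C^s}\inf_{\mathcal Y\in\mathcal H_n}\mathsf{SK}\asymp n^{-(\bar s+1)/2}.$$

## 2. Strong convergence through a thinned Poisson clock

We first construct an approximation with $O(n)$ states and rates $O(n)$, and then couple it with $\mathcal J$.

**Step (1): Construction.** Put
$$K=\lfloor\tfrac12\log_2n\rfloor,\qquad m_k=2^{-k}n,\qquad r_k=m_{k+1}+\dots+m_K\qquad(0\le k\le K).$$
Suppose that we are given weights $w^k_a(\ell)\ge0$ for $1\le k\le K$, $a\in\mathcal A$ and $\ell\ge0$. Assume that the weights and the intensities are at most $\lambda/|\mathcal A|$, where $\lambda$ does not depend on $n$.

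The chain $X$ has states $(k,\ell,i)$, which record a stage, a clock count and a point of $\mathcal E$. It starts at $(0,0,J(0))$ and stops on reaching stage $K$. From $(k,\ell,i)$ with $k<K$ it has two kinds of transition.

- At rate $r_k$ it moves to $(k,\ell+1,i)$.
- At rate $\lambda$ it draws $Z_{k+1}\sim\mathrm{Bin}(\ell,m_{k+1}/r_k)$. It then draws a mark, equal to $a\in\mathcal A$ with probability $w_a^{k+1}(Z_{k+1})/\lambda$ and to $0$ otherwise. It moves to $(k+1,\ell-Z_{k+1},i')$, where $i'$ results from applying the mark to $i$.

Transitions of the second kind occur at the first $K$ epochs of a Poisson process $\mathcal N$ of intensity $\lambda$. To obtain a finite chain, merge all states with $\ell>2Um_k$ into one absorbing *overflow* state. Let $\mathcal Y^{(n)}$ be the last coordinate, defined arbitrarily at overflow. There are at most $Cn$ states, and the exit rates are at most $n+\lambda$.

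**Proposition 2.** *For the chain before merging, the marks are independent given $\mathcal N$. The $k$-th mark equals $a\in\mathcal A$ with conditional probability $\Lambda^k_a(\chi_k)/\lambda$, where*
$$\Lambda^k_a(t)=\sum_{\ell\ge0}w^k_a(\ell)\,\mathrm{Poi}_{m_kt}(\ell).$$
*The probability of overflow by time $U$ is $O(e^{-c\sqrt n})$.*

**Proof.** Condition on $\mathcal N$. Suppose that the count at time $\chi_k$ is Poisson with mean $r_k\chi_k$, independently of $Z_1,\dots,Z_k$ and the first $k$ marks. This is true for $k=0$. Just before $\chi_{k+1}$, the count is then Poisson with mean $r_k\chi_{k+1}$. Thinning splits it into independent Poisson variables with means $m_{k+1}\chi_{k+1}$ and $r_{k+1}\chi_{k+1}$. The first assertion follows by induction.

The largest count during stage $k$ and before time $U$ is Poisson with mean at most $Um_k$. Since $m_k\ge\sqrt n$, the second assertion follows from Chernoff's bound. $\square$

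It remains to choose bounded nonnegative weights with small bias.

**Lemma 3.** *Let $f\ge0$ on $\mathbb R_+$ with $\|f\|_s\le B$. Consider either of the following cases:*

*(a) $s>0$, $f\ge1/B$, and $W=\sqrt{c_0m\log m}$ with $c_0=(s\wedge2)/(8U)$;*

*(b) $0\le s\le3$ and $W=\sqrt m$.*

*For all large $m$, uniformly in $f$, there are $w_\ell\in[0,C]$ such that $b(t)=\sum_\ell w_\ell\mathrm{Poi}_{mt}(\ell)-f(t)$ satisfies*
$$\int_0^U|b(t)|\,dt\le CW^{-s},\qquad\int_0^U\Big|\int_0^tb\,\Big|\,dt\le CW^{-s-1}.\tag{4}$$

**Proof.** Extend $f$ to $\mathbb R$ with $\|f\|_s\le C$; the extension need not be nonnegative. Take a real Schwartz function $\kappa$ whose Fourier transform equals $1$ near $0$ and vanishes outside $[-1,1]$. Put $g=f*W\kappa(W\cdot)$. All moments of $\kappa$ of positive order vanish. Taylor's formula, applied to $f$ and to a primitive of $f$, and Bernstein's inequality therefore give
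$$\|g-f\|_\infty\le CW^{-s},\qquad\sup_t\Big|\int_0^t(g-f)\Big|\le CW^{-s-1},\qquad\|g^{(k)}\|_\infty\le CW^{(k-s)_+},\tag{5}$$
with $C$ independent of $k$. Define
$$\hat w_\ell=\sum_{k=0}^\ell\binom\ell km^{-k}g^{(k)}(0).$$
The function $g$ is entire and $\sum_\ell\binom\ell k\mathrm{Poi}_{mt}(\ell)=(mt)^k/k!$. Hence $\sum_\ell\hat w_\ell\mathrm{Poi}_{mt}(\ell)=g(t)$.

Since $|\hat w_\ell|\le C(1+W/m)^\ell$, the terms with $\ell\ge\ell_*:=\lfloor2Um\rfloor$ contribute $O(e^{-cm})$ for $t\le U$. We set $w_\ell=0$ for these indices. By (5), the remaining $\hat w_\ell$ satisfy (4), and only their range is in question.

Put $x_\ell=\ell/m$. Expanding each $g^{(k)}(0)$ around $x_\ell$ gives
$$\hat w_\ell=\sum_{k\geq 0}\gamma_{\ell k}\,g^{(k)}(x_\ell),\qquad\text{where}\quad\sum_{k\geq 0}\gamma_{\ell k}z^k=(1+z/m)^\ell e^{-\ell z/m}.\tag{6}$$
The first four coefficients are $1$, $0$, $-x_\ell/(2m)$ and $x_\ell/(3m^2)$. The generating function is dominated coefficientwise by $\exp(\ell\sum_{k\ge2}(z/m)^k/k)$. Thus, for $\ell\le\ell_*$ and $W\le m/2$,
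$$\sum_k|\gamma_{\ell k}|W^k\le\exp(2UW^2/m).\tag{7}$$

In case (a), (5)–(7) give $|\hat w_\ell-f(x_\ell)|\le CW^{-(s\wedge2)}m^{(s\wedge2)/4}\to0$. We may therefore take $w_\ell=\hat w_\ell$.

In case (b), put $h=m^{-1/2}$. Now (5)–(7) give
$$\hat w_\ell=g(x_\ell)-\tfrac12h^2x_\ell\,g''(x_\ell)+O(h^s).\tag{8}$$
These weights are bounded, but may be negative. We claim that
$$\frac1m\sum_{\ell<\ell_*}(\hat w_\ell)_-\le Ch^s.\tag{9}$$

Let $\tilde g=g+Ch^s$, with $C$ such that $\tilde g\ge0$ on $\mathbb R_+$, and let $D=Ch^{s-3}$ bound both $|g''|$ and $|g'''|$. Let $\mathcal Z$ be the set of points $x_\ell$, $\ell<\ell_*$, at which $\tilde g<Uh^2g''$. For $x\in\mathcal Z$, put $u=g''(x)>0$, and let $I_x$ be the interval of length $u/D\le1$ centred at $x$. On $I_x$ we have $u/2\le g''\le3u/2$. For $y,z\in\mathcal Z\cap I_x$, it follows that
$$0\le\tilde g\Big(\frac{y+z}2\Big)\le\frac32Uh^2u-\frac u{16}(y-z)^2.$$
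Thus $\mathcal Z\cap I_x$ has diameter at most $Ch$, and
$$m^{-1}\sum_{y\in\mathcal Z\cap I_x}g''(y)\le Chu=ChD|I_x|.$$
Choose a subfamily of the $I_x$ that covers $\mathcal Z$ and has multiplicity at most two. Its total length is bounded, so $m^{-1}\sum_{y\in\mathcal Z}g''(y)\le ChD$. Together with (8), this proves (9).

To remove the negative weights, put
$$S_\ell=\frac1m\sum_{j<\ell}\hat w_j,\qquad R_\ell=\max_{j\le\ell}S_j-S_\ell,\qquad w_\ell=\hat w_\ell+m(R_{\ell+1}-R_\ell)\quad(\ell<\ell_*).$$
Then $w_\ell/m$ is an increment of the running maximum of $S$, so $0\le w_\ell\le(\hat w_\ell)_+$. Also $\sum_{\ell<\ell_*}(w_\ell-\hat w_\ell)\ge0$. Consequently $\sum_{\ell<\ell_*}|w_\ell-\hat w_\ell|\le2\sum_{\ell<\ell_*}(\hat w_\ell)_-$. Since $\int_0^\infty\mathrm{Poi}_{mt}(\ell)\,dt=1/m$, the first estimate in (4) follows from (9).

The correction changes $\int_0^tb$ by $\sum_\ell R_{\ell\wedge\ell_*}\mathrm{Poi}_{mt}(\ell)$. For the second estimate it therefore suffices to show that
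$$\frac1m\sum_{\ell\le\ell_*}R_\ell\le Ch^{s+1}.\tag{10}$$
Since $\sum_{j<\ell}\binom jk=\binom\ell{k+1}$, the number $S_\ell$ is given by (6) with $\int_0^\cdot g$ in place of $g$. Hence
$$S_\ell=\int_0^{x_\ell}f-\tfrac12h^2x_\ell\,g'(x_\ell)+O(h^{s+1}).$$
On any interval $I$, comparison with a quadratic Taylor polynomial gives $|I|^2\sup_I|g'|\le C_0(\int_I|g|+|I|^4D)$, with $C_0$ absolute. Take $H=\sqrt{2UC_0}$. For $I\subset\mathbb R_+$ of length $Hh$, we obtain
$$Uh^2\sup_I|g'|\le\frac12\int_If+Ch^{s+1}.$$
If $x_\ell-x_j\ge Hh$, applying this at both ends of $[x_j,x_\ell]$ shows that $S_j-S_\ell\le Ch^{s+1}$. Therefore
$$R_\ell\le Ch^{s+1}+\frac1m\sum_{j:\ 0<x_\ell-x_j<Hh}(\hat w_j)_-.$$
Summing over $\ell$ and using (9) proves (10). $\square$

**Step (2): Convergence.** Write $b^k_a=\Lambda^k_a-\Lambda_a$. The two quantities in (4) control the two errors.

**Lemma 4.** *For every $q>0$,*
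$$\mathsf{TV}(\mathcal Y^{(n)},\mathcal J)\le\sum_{k\le K}\frac{C^k}{k!}\sum_a\int_0^U|b_a^k(t)|\,dt+O(n^{-q}),$$
$$\mathsf{SK}(\mathcal Y^{(n)},\mathcal J)\le\sum_{k\le K}\frac{C^k}{k!}\sum_a\int_0^U\Big|\int_0^tb_a^k\Big|\,dt+O(n^{-q}).$$

**Proof.** We have $\mathbb P(\chi_K\le U)\le(\lambda U)^K/K!=O(n^{-q})$. We may thus disregard this event, as well as overflow. Use the same initial state for both processes. The density $p_k$ of $\chi_k$ is at most $C^k/k!$ on $[0,U]$.

For the first bound, use the same epochs. Divide $[0,1)$ into $|\mathcal A|$ equal slots, and take independent uniform variables $V_k$. Give the target the mark $a$ when $V_k$ lies in the initial segment of slot $a$ of length $\Lambda_a(\chi_k)/\lambda$. Do the same for the approximation, with $\Lambda_a^k$ in place of $\Lambda_a$. By (2) and Proposition 2, this is a coupling. The $k$-th marks differ with conditional probability $\sum_a|b^k_a(\chi_k)|/\lambda$, and a union bound applies.

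For the second bound, the epochs must be allowed to move. On marked sequences $\xi=(t_k,a_k)_{k\le K}$ with $0<t_1<\dots<t_K$, consider the pseudometric
$$\rho(\xi,\xi')=1\wedge\max_{k\le K}\min\big\{|t_k-t_k'|+\mathbf 1\{a_k\ne a'_k\},\ (U-t_k)_++(U-t'_k)_+\big\}.$$
Let $\xi$ drive the target and $\xi'$ the approximation. Suppose that $\rho<1$ and $t_j<T<t_{j+1}$, where $t_0=t_0'=0$. Then the first $j$ marks agree, their epochs differ by at most $\rho$, and $t'_{j+1}>T-\rho$. There is thus a piecewise linear $\Delta$ with $\Delta(t_k)=t_k'$ for $k\le j$, with $\Delta(T)\in(t'_j,t'_{j+1})\cap[T-\rho,T+\rho]$, and with slope one after $T$. This shows that $d_T\le\rho$.

By Kantorovich–Rubinstein duality [16, Chapter 5], the minimum of $\mathbb E\rho$ over couplings is the supremum of $\mathbb E\Phi(\xi')-\mathbb E\Phi(\xi)$ over functions $\Phi$ that are $1$-Lipschitz for $\rho$. Fix such a $\Phi$, and change the laws of the marks one at a time.

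At the $k$-th change, condition on all other epochs and marks. Then $\chi_k$ is uniform on $(u,v)=(\chi_{k-1},\chi_{k+1})$, and the conditional mean of $\Phi$ changes by
$$\frac1{\lambda(v-u)}\sum_{a\in\mathcal A}\int_u^v\psi_a(t)\,b^k_a(t)\,dt.$$
Here $\psi_a(t)$ is the difference between the values of $\Phi$ with $k$-th entry $(t,a)$ and with $k$-th entry $(t,0)$. It is bounded by $1$, is $2$-Lipschitz, and vanishes for $t\ge U$.

Put $G(t)=\mathbf 1\{t\le U\}\,|\int_0^tb_a^k|$. Integration by parts bounds the absolute value of the integral by $G(u)+G(v)+2\int_u^vG$. The gap $v-u$ is independent of $u$ and has density $\lambda^2xe^{-\lambda x}$. The factor $1/(\lambda x)$ turns this into the density of $\chi_k-\chi_{k-1}$. The contribution of $a$ is therefore at most
$$\mathbb E\Big[G(\chi_{k-1})+G(\chi_k)+2\int_{\chi_{k-1}}^{\chi_k}G\Big]=\int_0^UG\cdot\big(p_{k-1}+p_k+2p_k/\lambda\big),$$
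where we set $p_0=0$ because $G(0)=0$. Summing over $a$ and $k$ completes the proof. $\square$

**Proof of the upper bounds in Theorem 1.** Apply Lemma 3 with $f=\Lambda_a$ and $m=m_k$, using zero weights when $\Lambda_a\equiv0$. In part (b), first replace $s$ by $\bar s$. Since $m_k\ge\sqrt n$, the bandwidths satisfy $W(m_k)\ge c\,2^{-k/2}W(n)$. The series $\sum_kC^k2^{k(s+1)/2}/k!$ converges, so Lemma 4 gives
$$\mathsf{TV}\le CW(n)^{-s},\qquad\mathsf{SK}\le CW(n)^{-s-1}.$$
Replacing $n$ by $\lfloor cn\rfloor$ places the approximation in $\mathcal R_n\cap\mathcal S_n$. $\square$

### 2.1. From bounded to locally integrable intensities

Without smoothness there is no uniform rate for $\mathsf{TV}$. For each individual target, however, neither a time change nor a boundedness condition is needed.

**Theorem 5.** *Let the intensities of $\mathcal J$ be locally integrable. There are $\mathcal Y_n\in\mathcal R_n\cap\mathcal S_n$, defined on one probability space with $\mathcal J$, such that almost surely, for every $T$, the paths of $\mathcal Y_n$ and $\mathcal J$ coincide on $[0,T]$ for all large $n$.*

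**Proof.** First fix $T$ and assume that the intensities are bounded. Use the Szász–Mirakjan–Kantorovich weights $w^k_a(\ell)=m_k\int_{\ell/m_k}^{(\ell+1)/m_k}\Lambda_a$. Chebyshev's inequality and the bound $\mathrm{Poi}_x(\ell)\le C/\sqrt x$ give, for $t,R>0$,
$$|b_a^k(t)|\le C\sqrt{m_k/t}\int_{|u-t|\le(R+1)/\sqrt{m_k}}|\Lambda_a(u)-\Lambda_a(t)|\,du+\frac{t\|\Lambda_a\|_\infty}{R^2}.$$
For fixed $k$, it follows that $b_a^k(t)\to0$ at every Lebesgue point $t>0$ as $n\to\infty$.

Use the first coupling in Lemma 4, with the same $\mathcal N$ and $V_k$ for all $n$. Almost surely, the finitely many marks before $T$ eventually agree. By Proposition 2 and the Borel–Cantelli lemma, overflow before $T$ occurs for only finitely many $n$. After reindexing, this proves the assertion for bounded intensities and fixed $T$.

In general, construct $\mathcal J$ from independent unit Poisson processes on $\mathbb R_+^2$, one for each $a$. An atom $(t,y)$ produces the mark $a$ at time $t$ if $y<\Lambda_a(t)$. Let $\mathcal J^j$ use only the atoms with $y<j$. By local integrability, $\mathcal J^j$ eventually equals $\mathcal J$ on every bounded interval.

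For each $j$, the first part provides approximations $\mathcal Y_{j,n}$ of $\mathcal J^j$ on $[0,j]$. Realize these sequences conditionally independently given the Poisson processes. Choose increasing $n_j$ such that, with probability at least $1-2^{-j}$, we have $\mathcal Y_{j,n}=\mathcal J^j$ on $[0,j]$ for all $n\ge n_j$. Set $\mathcal Y_n=\mathcal Y_{j,n}$ for $n_j\le n<n_{j+1}$, and apply Borel–Cantelli again. $\square$

## 3. Optimality of the convergence rates

For the lower bounds, the target starts in state $1$ and its only nonzero intensity is $\Lambda_{(1,2)}=\mu$. Let $\tau$ and $\sigma$ be the first times at which $\mathcal J$ and $\mathcal Y$ are outside state $1$. If $\mathcal Y\in\mathcal R_n$, uniformization shows that the law of $\sigma$ is a mixture of the Erlang laws $\mathrm{Erl}(k,n)$, $0\le k\le\infty$, the extreme cases being point masses at $0$ and $\infty$.

### 3.1. Intensities with zeros

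The obstruction here is that an Erlang mixture cannot follow a double zero of the density.

**Proof of the lower bounds in Theorem 1(b).** Let $\mathcal L=(d^2/dx^2-4)^2$. The value of $\mathcal L(x^2e^{x^2/2})$ at $0$ is $12-16<0$. Hence there is a smooth $\beta\ge0$, supported near $0$, such that
$$c_*:=-\int x^2e^{x^2/2}\,\mathcal L\beta(x)\,dx>0.$$
For $t_0\in[T/4,3T/4]$, put $\nu=nt_0$ and $x=\sqrt\nu\log(t/t_0)$, and define
$$V(x)=\nu(e^{x/\sqrt\nu}-1)-\sqrt\nu\,x,\qquad\phi_{t_0}(t)=-e^{V(x)}\mathcal L\beta(x).$$
In the variable $x$, the law $\mathrm{Erl}(k,n)$ with $1\le k<\infty$ has density proportional to $e^{\vartheta x-V(x)}$, where $\vartheta=(k-\nu)/\sqrt\nu$. Moreover,
$$\int e^{\vartheta x}\mathcal L\beta(x)\,dx=(\vartheta^2-4)^2\int e^{\vartheta x}\beta(x)\,dx\ge0.$$
Thus $\mathbb E\phi_{t_0}(\sigma)\le0$ for every $\mathcal Y\in\mathcal R_n$.

The function $\phi_{t_0}$ is bounded by $C$, is $C\sqrt n$-Lipschitz, and is supported within $C/\sqrt n$ of $t_0$. Since $V(x)\to x^2/2$, we have, uniformly in $t_0$,
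$$\int\phi_{t_0}(t)(t-t_0)^2\,dt=(t_0/n)^{3/2}(c_*+o(1)).\tag{11}$$

Let $\zeta\ge0$ be smooth and $1$-periodic, with $\zeta(y)=y^2$ for $|y|\le1/4$. For $\max(1,4/T)\le\omega\le c_1\sqrt n$, take $\mu(t)=c\,\omega^{-s}\zeta(\omega t)$. The target belongs to $\mathcal C^s$ if $c$ is small.

Let $\phi$ be the sum of the $\phi_{t_0}$ over the points $t_0\in\omega^{-1}\mathbb Z\cap[T/4,3T/4]$. There are at least $T\omega/4$ such points. For small $c_1$, each support lies within $1/(4\omega)$ of its $t_0$, so the supports are disjoint. On each of them, $\tau$ has density
$$c\,\omega^{2-s}(t-t_0)^2\,\mathbb P(\tau>t_0)(1+o(1)),\qquad\text{with }\ \mathbb P(\tau>t_0)\ge e^{-BT}.$$
By (11), $\mathbb E\phi(\tau)\ge c\,\omega^{3-s}n^{-3/2}$. Now (3) gives
$$\mathsf{TV}\ge c\,\omega^{3-s}n^{-3/2},\qquad\mathsf{SK}\ge c\,\omega^{3-s}n^{-2}.$$
Choose $\omega=c_1\sqrt n$ if $s\le3$, and $\omega$ constant if $s>3$. $\square$

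### 3.2. Positive intensities and arbitrary generators

Let $\mathcal Y\in\mathcal S_n$. Make all hidden states outside $\Pi^{-1}(1)$ absorbing, which does not change $\sigma$, and discard the unreachable states. Denote the resulting chain by $X$, its generator by $Q$ and its initial law by $\alpha$. Put
$$A=Q-I,\qquad\pi=\alpha(I-Q)^{-1}.$$
Then $\pi$ is a positive probability vector with $\pi A=-\alpha$ and $\pi e^{Qt}\le e^t\pi$. We work in $L^2(\pi)$. With $\Gamma(u)=Q(u^2)-2uQu\ge0$, we have
$$\mathcal D(u):=-\langle Au,u\rangle=\tfrac12\pi\Gamma(u)+\tfrac12\|u\|^2+\tfrac12\alpha(u^2).\tag{12}$$
In particular, $\|e^{At}\|\le e^{-t/2}$.

For $\Omega\ge1$, let $P=\Omega(\Omega I-A)^{-1}$, so that $AP=-\Omega(I-P)$. By (12), $\|Pu\|^2\le\langle Pu,u\rangle$, and the same holds for the adjoint $P^*$. Equivalently, $2P-I$ is a contraction. Hence so are $P$, $I-P$ and $2P(I-P)=\frac12(I-(2P-I)^2)$. For $\delta>0$, consider the contraction
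$$\Psi=2P(I-P)e^{A\delta}.$$
It selects the frequencies of order $\Omega$ that survive for a time $\delta$. The next lemma bounds their number.

**Lemma 6.** *There is an absolute constant $C_1$ such that, for $\Omega\ge C_1$, at most $C_1n/(\delta\Omega)$ singular values of $\Psi$ exceed $1/100$.*

**Proof.** All constants in this proof are absolute. For a small $\gamma>0$, put $h=\gamma/\Omega$ and $\theta=1/(\gamma\delta\Omega^2)$. We may assume that $\theta<h$, since otherwise the claim is trivial for $C_1\ge\gamma^{-2}$. Let
$$F=\big\{y:\ \mathbb P_y\big(X(t)=y\text{ for some }t\in[\theta,h]\big)\le\tfrac12\big\}.$$

*States in $F$.* For $y\in F$, let $g_y$ be the expected time spent in $y$ during $[0,h]$, starting from $y$. The strong Markov property gives $g_y\le\theta+g_y/2$. It follows that the expected time in $y$ during any interval of length $h$ is at most $2\theta$. Therefore
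$$P_{yy}\le\frac{2\theta\Omega}{1-e^{-\Omega h}}\le\frac{4\theta}h.$$
Applying $\|P^*u\|^2\le\langle Pu,u\rangle$ to the normalized indicators of the states, we get the Hilbert–Schmidt bound
$$\|\mathbf 1_FP\|_{\mathrm{HS}}^2\le\sum_{y\in F}P_{yy}\le4n\theta/h.\tag{13}$$

*States outside $F$.* Suppose that $\|A^ju\|\le\Omega^j$ for $j=0,1,2$, and put $v=Qu$. Then $\mathcal D(v)\le4\Omega^3$ and $\|Qv\|\le4\Omega^2$. By (12), the Dynkin martingale
$$M^u_t=u(X(t))-u(X(0))-\int_0^tv(X(r))\,dr$$
satisfies $\mathbb E_\pi|M^u_t|^2\le Ct\,\mathcal D(u)$ for $t\le2$. Apply Doob's inequality on the intervals $[2^j\theta,2^{j+1}\theta]$ and sum over $j$. This gives
$$\mathbb E_\pi\sup_{\theta\le t\le h}|M^u_t/t|^2\le C\,\mathcal D(u)/\theta.$$
The Dynkin decomposition of $v(X(t))$ gives
$$\mathbb E_\pi\sup_{t\le h}|v(X(t))-v(X(0))|^2\le Ch\,\mathcal D(v)+Ch^2\|Qv\|^2\le Ch\Omega^3.$$
If $X(t)=X(0)$ for some $t\in[\theta,h]$, then
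$$|v(X(0))|\le|M^u_t|/t+\sup_{r\le h}|v(X(r))-v(X(0))|.$$
From each starting state outside $F$, this happens with probability greater than $1/2$. Since $Au=v-u$, we conclude that
$$\|\mathbf 1_{F^c}Au\|^2\le C\big(\mathcal D(u)/\theta+h\Omega^3+1\big).\tag{14}$$

*Conclusion.* Let $\|w\|=1$ and $u_t=P^2e^{At}w$. Then (14) applies to $u_t$. Also $\int_0^\delta\mathcal D(u_t)\,dt\le1/2$, because $\frac d{dt}\|u_t\|^2=-2\mathcal D(u_t)$. The norm $\|Au_t\|$ is nonincreasing, and $\Psi w=-2Au_\delta/\Omega$. Averaging over $t\in[0,\delta]$ therefore gives
$$\|\Psi w\|^2\le C(\gamma+\Omega^{-2})+\frac4\delta\int_0^\delta\|\mathbf 1_FP(I-P)e^{At}w\|^2\,dt.$$
For small $\gamma$ and large $\Omega$, the first term is at most $\frac12 10^{-4}$. By (13), the second is a nonnegative quadratic form in $w$ with trace at most $16n\theta/h=16n/(\gamma^2\delta\Omega)$. The min–max principle completes the proof. $\square$

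We shall deduce that the high-frequency part of the law of $\sigma$ is close to a short sum of exponentials. For integers $M$ and $r$, let $\mathcal G_r\subset\mathbb C^M$ consist of the sequences
$$g_j=\sum_{i=1}^rc_iz_i^j,\qquad0\le j<M,\qquad c_i,z_i\in\mathbb C.$$

**Lemma 7.** *There is $\eta>0$ such that, for every large $M$, some $\epsilon\in\{\pm1\}^M$ satisfies $\sum_j|g_j-\epsilon_j|\ge\eta M$ for all $g\in\mathcal G_{\lfloor\eta M\rfloor}$.*

**Proof.** Let $\eta<1/8$ and $r=\lfloor\eta M\rfloor$. Suppose that for every $\epsilon$ there is $g^\epsilon\in\mathcal G_r$ with $\sum_j|g^\epsilon_j-\epsilon_j|<\eta M$. Greedy selection and Hoeffding's inequality give a set $\mathcal V$ of at least $e^{M/8}$ sign vectors, any two of which differ in at least $M/4$ places. For $\epsilon\in\mathcal V$, put
$$I_\epsilon=\{j:|g_j^\epsilon-\epsilon_j|\le1\},\qquad p_\epsilon(g)=\prod_{j\in I_\epsilon}(g_j+\epsilon_j).$$
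Then $|p_\epsilon(g^\epsilon)|\ge1$.

Any other $\epsilon'\in\mathcal V$ differs from $\epsilon$ in at least $M/8$ places of $I_\epsilon$. In those places, the factors of $p_\epsilon(g^{\epsilon'})$ equal $g_j^{\epsilon'}-\epsilon_j'$. By the arithmetic–geometric mean inequality, their product has modulus at most $(8\eta)^{M/8}$, and the product of the other factors has modulus at most $3^M$. If $6(8\eta)^{1/8}<1$, the matrix $(p_\epsilon(g^{\epsilon'}))_{\epsilon,\epsilon'\in\mathcal V}$ is thus strictly diagonally dominant. Hence the $p_\epsilon$, viewed as polynomials in $(c_i,z_i)_{i\le r}$, are linearly independent.

These polynomials have total degree at most $M$ in the $c_i$ and at most $M^2$ in the $z_i$. They are invariant under permutations of the pairs $(c_i,z_i)$. They are therefore determined by the coefficients of the monomials whose $z$-exponents satisfy $b_1\le\dots\le b_r$. The numbers $b_i+i$ are then distinct positive integers with sum at most $2M^2$. It follows that
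$$e^{M/8}\le\binom{M+r}r\binom{2M^2}r\frac1{r!}\le\Big(\frac{5M}r\Big)^{3r}\le\Big(\frac5\eta\Big)^{3\eta M}.$$
This is false for small $\eta$. $\square$

Write $\hat\varphi(\xi)=\int e^{i\xi x}\varphi(x)\,dx$. Fix a real Schwartz function $\varphi\ne0$ with $\hat\varphi$ supported in $\{1/2\le|\xi|\le2\}$. Fix also a smooth, compactly supported $\beta$ with $\int\beta=0$ and $\int\beta\varphi=1$. Choose $L\ge1$, larger than the diameter of the support of $\beta$, such that
$$\sum_{i\ne0}\Big|\int\beta(x)\varphi(x+iL)\,dx\Big|\le\eta/4.\tag{15}$$
For a constant $D$ to be chosen, put
$$\Omega=D\sqrt{n\log n},\qquad M=\Big\lfloor\frac{T\Omega}{4L}\Big\rfloor,\qquad t_j=\frac T2+\frac{jL}\Omega,\qquad\phi_j(t)=e^{-t}\varphi(\Omega(t-t_j)),$$
with $\phi_j(\infty)=0$.

**Lemma 8.** *If $D$ is large enough, then uniformly over $\mathcal Y\in\mathcal R_n\cup\mathcal S_n$ there is $g\in\mathcal G_{\lfloor\eta M\rfloor}$ such that*
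$$\max_{0\le j<M}|\mathbb E\phi_j(\sigma)-g_j|=O(\Omega^{-s-2}).$$

**Proof.** Suppose first that $\sigma\sim\mathrm{Erl}(k,n)$. If $k<nT/4$, then $\sigma\le3T/8$ outside an event of probability $e^{-cn}$, and the decay of $\varphi$ gives the claim with $g=0$. If $k\ge nT/4$, Fourier inversion gives
$$|\mathbb E\phi_j(\sigma)|\le C\Big(1+\frac{\Omega^2}{4n^2}\Big)^{-nT/8}\le Cn^{-D^2T/64}$$
for large $n$. By mixing, $g=0$ works for all of $\mathcal R_n$ when $D$ is large.

Now let $\mathcal Y\in\mathcal S_n$. Put $k=\lceil(s+4)\log\Omega\rceil$ and $\delta=T/(4k)$. Let $r$ be the number of singular values of $\Psi$ above $1/100$. By Lemma 6, $r\le C\Omega/D^2$ for large $n$, with $C$ independent of $D$. Choose $D$ so that $2r\le\eta M$.

Horn's inequality [8, Theorem 3.3.4] says that the product of the $d$ largest singular values is submultiplicative. With $d=2r+1$, it shows that the $d$-th singular value of $\Psi^k$ is at most $100^{-k(r+1)/(2r+1)}\le10^{-k}$. Thus $\Psi^k$ is within $10^{-k}$ of an operator of rank at most $2r$.

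We next express $\mathbb E\phi_j(\sigma)$ through $\Psi^k$. Let $u$ be the indicator of $\Pi^{-1}(1)$. On $(0,\infty)$, the measure $e^{-t}\mathbb P(\sigma\in dt)$ has density
$$-\alpha e^{At}Qu=\langle e^{At}A(A+I)u,\mathbf 1\rangle.$$
Let $\nu(x)=2(1-x)e^{-x}\mathbf 1\{x\ge0\}$. Then
$$\|\nu\|_{L^1}\le2,\qquad\int e^{Ax/\Omega}\nu(x)\,dx=2P(I-P),\qquad|\hat\nu(\xi)|=\frac{2|\xi|}{1+\xi^2}.$$
The last quantity is at least $4/5$ on the support of $\hat\varphi$. We can therefore write $\varphi=\varphi_k*\nu^{*(k+2)}$, where $\hat\varphi_k=\hat\varphi/\hat\nu^{k+2}$. Differentiating $\hat\varphi_k$ shows that $|\varphi_k(x)|\le C_R2^k(1+|x|)^{-R}$ for every $R$.

Deleting the part of $\varphi_k$ on $x<-\Omega T/4$ changes $\varphi$ uniformly by at most $C_R4^k\Omega^{-R}$. This is $O(\Omega^{-s-2})$ for a large fixed $R$. After the deletion, $\mathbb E\phi_j(\sigma)$ becomes
$$y_j=\langle E^j\Psi^kw,\mathbf 1\rangle,$$
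where $E=e^{AL/\Omega}$ and
$$w=\frac1\Omega\int_{-\Omega T/4}^\infty\varphi_k(x)\,e^{A(T/4+x/\Omega)}\big(2P(I-P)\big)^2A(A+I)u\,dx.$$
Since $\|AP\|\le\Omega$, we have $\|w\|\le C2^k\Omega$.

Define $y_j$ by this formula for all $j\ge0$. The Hankel matrix $(y_{i+j})_{i,j\ge0}$ factors as $O\Psi^kO'$, where $O'c=\sum_jc_jE^jw$ and $(Ov)_i=\langle E^iv,\mathbf 1\rangle$. As $\sum_j\|E^j\|^2\le C\Omega$, we have $\|O\|\,\|O'\|\le C2^k\Omega^2$. The Hankel matrix is therefore within $C5^{-k}\Omega^2=O(\Omega^{-s-2})$ of an operator of rank at most $2r$ on $\ell^2$.

By the Adamyan–Arov–Krein theorem [1], [13, Chapter 4], the distance from a bounded Hankel matrix to the operators of rank at most $2r$ is attained by a Hankel matrix $(y'_{i+j})$ of rank at most $2r$. In particular, $\sup_j|y_j-y'_j|=O(\Omega^{-s-2})$. By Kronecker's theorem [13, Chapter 1], $\sum_jy'_jz^{-j-1}$ is a rational function of degree at most $2r$. Perturb its denominator so that the roots are simple, and expand in partial fractions. This shows that $(y_j')_{j<M}$ lies in the closure of $\mathcal G_{2r}$, which proves the lemma. $\square$

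**Proof of the lower bounds in Theorem 1(a).** Take $\epsilon$ from Lemma 7, and let $\tau$ have the density
$$f(t)=e^{-t}+c_2\Omega^{-s}\sum_{j<M}\epsilon_je^{t_j}\beta(\Omega(t-t_j)).$$
The perturbation has integral zero. For large $n$, it and its primitive are supported in $(0,T)$ and have $\|\cdot\|_s$-norm $O(c_2)$. The hazard rate $\mu$ therefore satisfies $\|\mu-1\|_s=O(c_2)$, so the target belongs to $\mathcal C^s_+$ for small $c_2$.

All moments of $\varphi$ vanish, so the term $e^{-t}$ contributes $O(\Omega^{-R})$ to $\mathbb E\phi_j(\tau)$ for every $R$. The perturbation contributes
$$c_2\Omega^{-s-1}\sum_{i<M}\epsilon_i\int e^{-x/\Omega}\beta(x)\varphi(x+(i-j)L)\,dx.$$
By (15), it follows that $|c_2^{-1}\Omega^{s+1}\mathbb E\phi_j(\tau)-\epsilon_j|\le\eta/4+o(1)$, uniformly in $j<M$.

The set $\mathcal G_r$ is invariant under scaling. Lemmas 7 and 8 thus give, for every $\mathcal Y\in\mathcal R_n\cup\mathcal S_n$ and all large $n$,
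$$\sum_{j<M}|\mathbb E\phi_j(\tau)-\mathbb E\phi_j(\sigma)|\ge c_2\Omega^{-s-1}M\eta/2\ge c\,\Omega^{-s}.$$
The left side equals $\mathbb E\phi(\tau)-\mathbb E\phi(\sigma)$ for some $\phi=\sum_j\pm\phi_j$. By the decay of $\varphi$, we have $|\phi|\le C$ and $|\phi'|\le C\Omega$, while $\phi=O(\Omega^{-R})$ on $\{0\}\cup[T,\infty]$. Hence
$$\mathbb E\phi(\tau\wedge T)-\mathbb E\phi(\sigma\wedge T)\ge c\,\Omega^{-s}.\tag{16}$$
By (3), $\mathsf{TV}\ge c\,\Omega^{-s}$ and $\mathsf{SK}\ge c\,\Omega^{-s-1}$. This completes the proof of Theorem 1. $\square$

### 3.3. The high-probability rate

We return to the formulation (1). The process $\mathcal J^{(n)}$ of [5] equals $J(\chi_\ell^{(n)})$ on $[\theta^{(n)}_\ell,\theta^{(n)}_{\ell+1})$. Here $\chi^{(n)}$ and $\theta^{(n)}$ are independent Poisson grids of intensity $n$, and the first contains all jump times of $\mathcal J$.

**Theorem 9.** *Let $0<r_n\le1$ and $a_n=r_n\sqrt{n/\log n}$.*

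*(a) If $a_n\to\infty$, there is a sequence $c_k\uparrow\infty$ such that $\mathbb P(d_{J_1}(\mathcal J^{(n)},\mathcal J)\ge r_n)=o(n^{-q})$ for every $q>0$ and every $\mathcal J$ with bounded intensities.*

*(b) There is a target with bounded intensities for which, if $\liminf a_n<\infty$, no choice of $c_k\uparrow\infty$, of $\mathcal Y_n\in\mathcal R_n$ and of couplings gives $\mathbb P(d_{J_1}(\mathcal Y_n,\mathcal J)\ge r_n)=o(n^{-1})$.*

**Proof.** (a) Choose $c_k\ge1$ increasing so slowly that $T_n:=c_{\lceil\log_2n\rceil}=o(a_n^2)$, and put $N=\lceil2nT_n\rceil$. Outside an event of probability $e^{-cn}$, we have $\chi^{(n)}_N>T_n$. The time change of [5], which interpolates linearly between the two grids, then gives
$$d_{J_1}(\mathcal J^{(n)},\mathcal J)\le n^{-1}\vee\max_{\ell\le N}|\theta^{(n)}_\ell-\chi^{(n)}_\ell|.$$
The increments of $\theta_\ell^{(n)}-\chi_\ell^{(n)}$ are independent, with moment generating function $(1-u^2/n^2)^{-1}\le e^{2u^2/n^2}$ for $|u|\le n/2$. By Doob's inequality with $u=n^2r_n/(4N)$, the maximum reaches $r_n$ with probability at most
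$$2e^{-n^2r_n^2/(8N)}\le2n^{-a_n^2/(24T_n)}=o(n^{-q}).$$

(b) Let $\mu$ be the indicator of $\bigcup_{j\ge0}[2j,2j+1)$. Suppose that the estimate holds. Along a subsequence, it then holds with $r=H\sqrt{\log n/n}$ in place of $r_n$, for some constant $H\geq 1$. Fix an even integer $t_0\ge(64H)^2$, and put $T=t_0+1$ and $I=[t_0-r,t_0+2r]$.

With probability $1-o(n^{-1})$, we have $|\sigma\wedge T-\tau\wedge T|<r$. The density of $\tau$ vanishes on $(t_0-1,t_0)$ and is bounded below on $(t_0,t_0+1)$. Therefore
$$\mathbb P(\sigma\in I)\ge cr,\qquad\mathbb P(\sigma\in I-4r)=o(n^{-1}).$$
By the Poisson tail bound, the Erlang components with $|k-nt_0|>3\sqrt{nt_0\log n}$ give $I$ mass at most $n^{-2+o(1)}$. For the other components, the logarithmic derivative $(k-1)/t-n$ of the density has modulus at most $4\sqrt{n\log n/t_0}$ on $[t_0-5r,t_0+2r]$. Their mass on $I-4r$ is thus at least $n^{-16H/\sqrt{t_0}}\ge n^{-1/4}$ times their mass on $I$. Hence $\mathbb P(\sigma\in I-4r)\ge cn^{-3/4}$, a contradiction. $\square$

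## 4. Applications to inhomogeneous phase-type distributions

The absorption time of an inhomogeneous MJP has an inhomogeneous phase-type distribution [2]. With a single transient state, this covers any distribution with a locally integrable hazard rate. Theorem 1 determines how many phases are needed to approximate such distributions by classical phase-type ones.

**Corollary 10.** *Let $s>0$. Let $\tau$ be the absorption time of a target in $\mathcal C_+^s$, with density $f$ and distribution function $F$. For all large $n$, there is a phase-type distribution of order at most $n$, with density $f_n$ and distribution function $F_n$, such that*
$$\int_0^T|f_n-f|\le C(n\log n)^{-s/2},\qquad\int_0^T|F_n-F|\le C(n\log n)^{-(s+1)/2}.$$
*Conversely, for every large $n$ there is such a $\tau$, with one transient state, for which every phase-type distribution of order at most $n$ satisfies both reverse inequalities, with a constant $c>0$ in place of $C$.*

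**Proof.** Take the approximation in $\mathcal S_n$ from Section 2. Its entrance time into the absorbing state is phase-type, possibly defective. By (3) and duality, it satisfies both bounds. Adding a sufficiently small exit rate to every phase removes the defect and preserves the bounds. The converse follows from (16) and the estimates on $\phi$ stated before it. $\square$

The converse allows arbitrary rates and arbitrary cycles between phases. Thus no phase-type structure improves the worst-case order attained by the acyclic chain of Section 2.

## 5. Extensions

One case is not settled by Theorem 1: intensities with zeros, when only the number of states is restricted. For $s>0$, our results place the worst-case value of $\mathsf{TV}$ in that case between $c(n\log n)^{-s/2}$ and $Cn^{-\min(s,3)/2}$. The exponent is therefore determined for $s\le3$. For $s>3$, we do not know whether fast cycles can overcome the saturation of Section 3.1.

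It would also be of interest to treat the semi-Markov models of [4]. A second thinned clock, restarted at each jump, is a natural way to read the duration. This would require a bivariate version of Lemma 3, which we have not proved.

## References

[1] Adamyan VM, Arov DZ, Krein MG (1971) Analytic properties of Schmidt pairs for a Hankel operator and the generalized Schur–Takagi problem. *Mathematics of the USSR-Sbornik* 15:31–73.

[2] Albrecher H, Bladt M (2019) Inhomogeneous phase-type distributions and heavy tails. *Journal of Applied Probability* 56:1044–1064.

[3] Aldous D, Shepp L (1987) The least variable phase type distribution is Erlang. *Stochastic Models* 3:467–473.

[4] Bladt M, Minca A, Peralta O (2023) Approximations of semi-Markov processes and insurance policy valuation. arXiv:2312.06784.

[5] Bladt M, Peralta O (2025) Strongly convergent homogeneous approximations to inhomogeneous Markov jump processes and applications. *Mathematics of Operations Research*, doi:10.1287/moor.2022.0153. arXiv:2204.02954.

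[6] Dmitriev N, Dynkin E (1946) On characteristic roots of stochastic matrices. *Izvestiya Akademii Nauk SSSR, Seriya Matematicheskaya* 10:167–184.

[7] Holtz O, Nazarov F, Peres Y (2011) New coins from old, smoothly. *Constructive Approximation* 33:331–363.

[8] Horn RA, Johnson CR (1991) *Topics in Matrix Analysis* (Cambridge University Press).

[9] Jiao J, Venkat K, Han Y, Weissman T (2015) Minimax estimation of functionals of discrete distributions. *IEEE Transactions on Information Theory* 61:2835–2885.

[10] Keane MS, O'Brien GL (1994) A Bernoulli factory. *ACM Transactions on Modeling and Computer Simulation* 4:213–219.

[11] Lorentz GG (1963) The degree of approximation by polynomials with positive coefficients. *Mathematische Annalen* 151:239–251.

[12] Nguyen HD (2026) Approximation by mixtures of multivariate Erlang distributions. arXiv:2603.18506.

[13] Peller VV (2003) *Hankel Operators and Their Applications* (Springer).

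[14] Rónyai L, Babai L, Ganapathy MK (2001) On the number of zero-patterns of a sequence of polynomials. *Journal of the American Mathematical Society* 14:717–735.

[15] van Dijk NM (1992) Uniformization for nonhomogeneous Markov chains. *Operations Research Letters* 12:283–291.

[16] Villani C (2009) *Optimal Transport: Old and New* (Springer).

[17] Vinayak RK, Kong W, Valiant G, Kakade S (2019) Maximum likelihood estimation for learning populations of parameters. *Proceedings of the 36th International Conference on Machine Learning*.
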